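\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\title{On the counterexamples to the\\ Bank--Laine conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bergweiler and Eremenko on the zeros of
solutions of $w''+Aw=0$, and extend it from a dense set of orders of $A$ to all
orders $\rho\geq 1$.

AMS 2020 Subj. Class: 34M10, 30D15, 30C62.
\end{abstract}

\section{Introduction and result}
Let $A$ be a transcendental entire function of finite order. All non-trivial
solutions of
\begin{equation}\label{DE}
w''+Aw=0
\end{equation}
then have infinite order, but some of them may have comparatively few zeros.
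Bank and Laine \cite{BL0,BL} began the systematic study of the question when
this can happen for two linearly independent solutions $w_1$ and $w_2$ at once.

We write $\rho(f)$ for the order of an entire function $f$ and $\lambda(f)$ for
the exponent of convergence of its zeros. Bank and Laine obtained the bound
\begin{equation}\label{lower}
\max\{\lambda(w_1),\lambda(w_2)\}\geq\rho(A)
\end{equation}
for non-integer $\rho(A)$. The left side is infinite if $\rho(A)<\frac12$, as
they showed, and also if $\rho(A)=\frac12$, by the work of Rossi \cite{Ros} and
Shen \cite{Shen}. The Bank--Laine conjecture asserted that it is infinite for
every non-integer $\rho(A)$.

Bergweiler and Eremenko \cite{BE1} disproved the conjecture. For odd positive
integers $p$ and $q$ they found a coefficient of order
\begin{equation}\label{orders}
\rho(A)=1+\frac{\log^2(p/q)}{4\pi^2}
\end{equation}
such that $\lambda(w_1)=\rho(A)$ and $w_2$ is free of zeros. Zhang \cite{Zh}
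adapted their proof to all rational $p/q>0$, with both solutions having zeros.
In a second, much longer paper \cite{BE2}, Bergweiler and Eremenko obtained
counterexamples of every non-integer order greater than $\frac12$, but for these
the inequality \eqref{lower} is strict.

We give a simpler proof of the theorem of \cite{BE1}. The new construction has a
real parameter in place of $p/q$, so that it also gives the extension
anticipated in \cite[Remark~2]{BE1}.

\begin{theorem}
For every real $\rho\geq1$, and in particular for every number of the form
\eqref{orders}, there is an entire function $A$ of order $\rho$ such that
\eqref{DE} has linearly independent solutions $w_1$ and $w_2$, where
$\lambda(w_1)=\rho$ and $w_2$ has no zeros.
\end{theorem}

The link between \eqref{DE} and locally univalent functions is classical. If $F$
is entire and $F'$ has no zeros, then $F'=e^{-2g}$ with an entire function $g$.
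Put
\begin{equation}\label{sol}
A=-g''-(g')^2,\qquad w_1=Fe^{g},\qquad w_2=e^{g}.
\end{equation}
Then $w_2''+Aw_2=0$ and $w_1''+Aw_1=(F''+2g'F')e^g=0$. The two solutions are
linearly independent, $w_2$ has no zeros, and $w_1$ has the same zeros as $F$.
So the task is to construct a suitable $F$.

We take two ideas from \cite{BE1}: to obtain $F$ from a quasiregular model, and
to produce a non-integer order by a mismatch of scales which forces a
logarithmic spiral. The model in \cite{BE1} is made by gluing two special
functions along a homeomorphism whose asymptotics have to be determined. Ours is
given in the whole plane by the single formula
\begin{equation}\label{U}
U(z)=1+e^{i\theta(y)}\left(\exp e^z-1\right),\qquad z=x+iy,
\end{equation}
where $\theta$ is a smoothed staircase function with values in $2\pi\mathbf Z$
on the steps. Each full turn of $e^{i\theta}$ creates one zero and no critical
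point, and the average slope of $\theta$ determines the order. We find this order
by a normal family argument, and pass from $F$ to $A$ by estimates of the maximum
modulus. Thus nothing has to be glued, and the
Teichm\"uller--Wittich--Belinskii theorem, the differentiation of asymptotic
relations, the Edrei--Fuchs lemma and Nevanlinna theory, all of which enter
in~\cite{BE1}, are not needed.

Besides the uniformization theorem we use three basic properties of
quasiconformal maps; see \cite[Chapters~I and~II]{LV}. Here
$\mu_f=f_{\bar z}/f_z$ is the Beltrami coefficient of $f$.
\begin{itemize}
\item[a)] There is no quasiconformal homeomorphism of $\C$ onto a disk.
\item[b)] The $K$-quasiconformal homeomorphisms of $\C$ which fix $0$ and $1$
form a compact family with respect to locally uniform convergence.
\item[c)] If quasiconformal maps $f_n$ of a domain converge locally uniformly to
a homeomorphism $f$, and $\mu_{f_n}\to0$ locally uniformly, then $f$ is
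conformal.
\end{itemize}

\section{Proof of the theorem}

For $\rho=1$ we take $F(z)=(e^z-1)\exp e^z$ and $g(z)=-z-\frac12e^z$ in
\eqref{sol}, which gives $A(z)=-\frac14e^{2z}-\frac12e^z-1$.

Now let $\rho>1$, and define $k>1$ by
$$\rho=1+\frac{\log^2k}{4\pi^2}.$$
Put $N_j=\lfloor (k-1)j\rfloor$ for $j\geq0$, and consider the strips
$$S_j=\{x+iy\colon |y-2\pi j|\leq\pi/4\},\qquad j\geq1.$$
Choose a smooth non-decreasing function $\theta\colon\R\to\R$ which rises from
$2\pi N_{j-1}$ to $2\pi N_j$ on the interval $|y-2\pi j|\leq\pi/4$, for each
$j\geq1$, and is locally constant elsewhere. Since $N_j-N_{j-1}\leq k$, we can
achieve that $0\leq\theta'\leq C$ with a constant $C$. We have
\begin{equation}\label{theta}
\theta(y)=(k-1)\max\{y,0\}+O(1).
\end{equation}
Define $U$ by \eqref{U}.

First we show that $U$ is a local diffeomorphism of bounded dilatation. Outside
the strips, $U(z)=\exp e^z$, which has neither zeros nor critical points. In the
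strips, $u=e^z$ satisfies $|\arg u|\leq\pi/4$, and
$$U=1+e^{s+i\theta},\qquad\text{where}\quad s(z)=u+\log(1-e^{-u})$$
with the principal branch of the logarithm. The partial fraction expansion of
the cotangent gives
$$s'(z)=\frac{u}{1-e^{-u}}
=1+\frac u2+\sum_{n=1}^\infty\frac{2}{1+4\pi^2n^2u^{-2}}.$$
As $\re u^{-2}\geq0$, all terms on the right have positive real part. Hence,
uniformly in the strips,
\begin{equation}\label{s}
\re s'\geq1,\qquad \lim_{x\to-\infty}s'=1,\qquad \lim_{x\to+\infty}s'=\infty.
\end{equation}
Now $U_z=e^{s+i\theta}(s'+\frac12\theta')\neq0$ and
$U_{\bar z}=-\frac12e^{s+i\theta}\theta'$, so that
\begin{equation}\label{mu}
\mu_U=-\frac{\theta'}{2s'+\theta'}\qquad\text{and}\qquad
|\mu_U|\leq\frac{\theta'}{2+\theta'}\leq\frac{C}{2+C}<1,
\end{equation}
as required.

Next we count the zeros of $U$. They are the points of the strips where
$\re s=0$ and $\im s+\theta$ is an odd multiple of $\pi$. By \eqref{s}, each
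horizontal line in $S_j$ contains exactly one point where $\re s=0$. These points
form a smooth arc $\gamma_j$, and $\gamma_{j+1}=\gamma_j+2\pi i$. Along
$\gamma_j$ the function $v=\im s$ increases with $y$, because
$dy=\re(1/s')\,dv$ there. It vanishes for $y=2\pi j$, and it omits the values
$\pm\pi$, because $1+e^s=\exp e^z\neq0$. So $|v|<\pi$ on $\gamma_j$, and the
strictly increasing function $v+\theta$ passes through exactly $N_j-N_{j-1}$ odd
multiples of $\pi$. Consequently the number of zeros of $U$ in $|z|\leq r$
satisfies
\begin{equation}\label{zeros}
n(r,0,U)\sim\frac{k-1}{2\pi}\,r,\qquad r\to\infty.
\end{equation}

The restrictions of $U$ to small disks are the charts of a new complex structure
on the plane. By the uniformization theorem there is a homeomorphism $\psi$ of
$\C$ onto $\C$ or onto a disk, with $\psi(0)=0$, such that
$$F=U\circ\psi^{-1}$$
is holomorphic and locally univalent. Locally $\psi=F^{-1}\circ U$, so $\psi$ is
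a diffeomorphism with $\mu_\psi=\mu_U$. Thus $\psi$ is quasiconformal, and $F$ is
entire by~a). We are going to prove that
\begin{equation}\label{psi}
\log|\psi(z)|\sim\frac1\rho\log|z|,\qquad z\to\infty.
\end{equation}

On the far right, $\psi$ is almost conformal: by \eqref{s} and \eqref{mu} we have
$\mu_\psi\to0$ as $x\to+\infty$, uniformly in $y$. On the far left we compare
$\psi$ with the diffeomorphism $T(z)=z+i\theta(y)$, for which
$\mu_T=-\theta'/(2+\theta')$. Put $\chi=\psi\circ T^{-1}$. The chain rule gives
$$|\mu_\chi\circ T|
=\left|\frac{\mu_\psi-\mu_T}{1-\overline{\mu_T}\,\mu_\psi}\right|.$$
Since $T$ preserves real parts, \eqref{s} and \eqref{mu} show that
$\mu_\chi\to0$ as $x\to-\infty$, again uniformly in $y$. We also note that
$T^{-1}(z)=L(z)+O(1)$ by \eqref{theta}, where
$$L(x+iy)=\begin{cases}x+iy/k,& y\geq0,\\ x+iy,& y\leq0.\end{cases}$$

The maps $\psi_t(z)=\psi(tz)/\psi(t)$, $t>0$, belong to a compact family by~b).
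Let $\Psi$ be the limit of $\psi_t$ along some sequence $t\to\infty$. It is a
homeomorphism of $\C$ fixing $0$ and $1$. Along the same sequence,
$$\frac{\chi(tz)}{\psi(t)}=\psi_t\!\left(\frac{T^{-1}(tz)}{t}\right)\to\Psi(L(z))$$
locally uniformly. It follows from c) that $\Psi$ is conformal in the right
half-plane and that $\Psi\circ L$ is conformal in the left half-plane.

These properties determine $\Psi$. To see this, put
$$f(\zeta)=\begin{cases}
\Psi(e^\zeta),& -\pi/2\leq\im\zeta\leq\pi/2,\\
\Psi(L(e^\zeta)),& -3\pi/2\leq\im\zeta\leq-\pi/2.
\end{cases}$$
The two formulas agree for $\im\zeta=-\pi/2$. On the lower boundary line
$\im\zeta=-3\pi/2$ we have $L(e^\zeta)=e^\zeta/k$, and hence
$$f(\zeta+\omega)=f(\zeta),\qquad\text{where}\quad\omega=2\pi i-\log k.$$
By Morera's theorem, $f$ extends to an entire function with period $\omega$. It
maps the period strip $-3\pi/2<\im\zeta\leq\pi/2$ bijectively onto
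$\C\backslash\{0\}$, and $f(0)=1$. Therefore $f(\zeta)=h(e^{2\pi i\zeta/\omega})$,
where $h$ is a conformal automorphism of $\C\backslash\{0\}$ fixing $1$; that is,
$h(z)=z^{\pm1}$. Since
$$\re\frac{2\pi i}{\omega}=\frac{4\pi^2}{4\pi^2+\log^2k}=\frac1\rho,$$
we obtain $|\Psi(x)|=|f(\log x)|=x^{\pm1/\rho}$ for $x>0$. The sign is $+$ because
$\Psi(0)=0$.

So every limit $\Psi$ satisfies $|\Psi(2)|=2^{1/\rho}$, and we conclude that
$|\psi(2t)/\psi(t)|\to2^{1/\rho}$ as $t\to\infty$. Hence
$\log|\psi(2^n)|\sim(n\log2)/\rho$. By b), the functions $\log|\psi_t(z)|$ are
uniformly bounded for $1\leq|z|\leq2$, which means that
$\log|\psi(z)|=\log|\psi(2^n)|+O(1)$ for $2^n\leq|z|\leq2^{n+1}$. This
proves~\eqref{psi}.

Now we define $A$, $w_1$ and $w_2$ by \eqref{sol}. According to \eqref{psi} we
have $|\psi^{-1}(z)|=|z|^{\rho+o(1)}$. Together with \eqref{zeros} this gives
$n(r,0,F)=r^{\rho+o(1)}$, and so
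$$\lambda(w_1)=\lambda(F)=\rho.$$

It remains to find the order of $A$. Denote the maximum modulus of an entire
function $f$ by $M(r,f)$, and its hyper-order by
$$\rho_2(f)=\limsup_{r\to\infty}\frac{\log\log\log M(r,f)}{\log r}.$$
By \eqref{U} we have $|F(z)|\leq2+\exp\exp|\psi^{-1}(z)|$ for all $z$, and
$F(\psi(x))=\exp e^x$ for real $x$. Thus $\rho_2(F)=\rho$. Differentiation does
not change the hyper-order, by Cauchy's estimate and by integration. The
Borel--Carath\'eodory inequality
$M(r,g)\leq2\max_{|z|=2r}\re g(z)+3|g(0)|$, applied to $cg$, shows that
$\rho_2(e^{cg})=\rho(g)$ for every constant $c\neq0$. Since $F'=e^{-2g}$ and
$w_2=e^g$, we find that
$$\rho_2(w_2)=\rho(g)=\rho_2(F')=\rho.$$
Now $A=-g''-(g')^2$ gives $\rho(A)\leq\rho(g)=\rho$. On the other hand,
Gronwall's inequality, applied to \eqref{DE} along the rays from the origin,
yields
$$M(r,w_2)\leq\bigl(|w_2(0)|+|w_2'(0)|\bigr)\exp\bigl(r(1+M(r,A))\bigr),$$
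so that $\rho=\rho_2(w_2)\leq\rho(A)$. Hence $\rho(A)=\rho$, and the theorem is
proved.

\section{Remarks}

\begin{remark}
The product $E=w_1w_2=F/F'$ is entire and has derivative $1$ at each of its
zeros, so it is a Bank--Laine function. As in \cite{BE1}, its order is $\rho$.
Indeed, the identity
$$\frac1{E^2}=\left(\frac{E'}{E}\right)^2-2\frac{E''}{E}-4A$$
and the lemma on the logarithmic derivative lead to the estimate
$$T(r,E)=O\bigl(N(r,1/E)+T(r,A)+\log r\bigr)$$
of Bank and Laine \cite{BL0}, valid outside a set of finite measure, in the
notation of Nevanlinna theory. Thus
$\rho=\lambda(E)\leq\rho(E)\leq\max\{\lambda(E),\rho(A)\}=\rho$.
\end{remark}

\begin{remark}
Formula \eqref{U} comes from the following picture, which the proof does not use.
The function $\exp e^z$ maps each line $y=2\pi j$ onto the ray $(1,\infty)$. Cut
its Riemann surface along this line and insert $N_j-N_{j-1}$ copies of the plane
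slit along $[1,\infty)$. Each copy contains one zero and no branch point. In the
theory of projective structures this operation is known as $2\pi$-grafting; see,
e.g., \cite{Gol}. Surfaces of this kind, with a non-periodic distribution of the
inserted sheets, were described by line complexes in \cite[Section~2]{BE2} and
constructed there by gluing infinitely many functions. The factor
$e^{i\theta(y)}$ makes all the insertions at once. The effect of spiraling on the
order is familiar from the theory of Riemann surfaces with periodic ends
\cite[Chapter~7]{GO}. The last step of the proof is a case of the known relation
between the order of the coefficients and the hyper-order of the solutions;
cf.~\cite{Ber}.
\end{remark}

\begin{remark}
The estimate \eqref{psi} is cruder than the asymptotic formula for the
uniformizing map in \cite{BE1}, but the theorem involves only exponents of growth.
Our argument depends on the boundedness of $N_j-N_{j-1}$, and so it does not give
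the examples with $\frac12<\rho(A)<1$ constructed in \cite{BE2}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BL0} S. Bank and I. Laine, On the oscillation theory of $f''+Af=0$ where
$A$ is entire, Trans. Amer. Math. Soc. 273 (1982), 351--363.

\bibitem{BL} S. Bank and I. Laine, On the zeros of meromorphic solutions of
second-order linear differential equations, Comment. Math. Helv. 58 (1983),
656--677.

\bibitem{BE1} W. Bergweiler and A. Eremenko, On the Bank--Laine conjecture,
J. Eur. Math. Soc. 19 (2017), 1899--1909; arXiv:1408.2400.

\bibitem{BE2} W. Bergweiler and A. Eremenko, Quasiconformal surgery and linear
differential equations, J. Anal. Math. 137 (2019), 751--812; arXiv:1510.05731.

\bibitem{Ber} L. G. Bernal, On growth $k$-order of solutions of a complex
homogeneous linear differential equation, Proc. Amer. Math. Soc. 101 (1987),
317--322.

\bibitem{GO} A. A. Goldberg and I. V. Ostrovskii, Value distribution of
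meromorphic functions, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Gol} W. M. Goldman, Projective structures with Fuchsian holonomy,
J. Differential Geom. 25 (1987), 297--326.

\bibitem{LV} O. Lehto and K. I. Virtanen, Quasiconformal mappings in the plane,
2nd ed., Springer, New York, 1973.

\bibitem{Ros} J. Rossi, Second order differential equations with transcendental
coefficients, Proc. Amer. Math. Soc. 97 (1986), 61--66.

\bibitem{Shen} L.-C. Shen, Solution to a problem of S. Bank regarding exponent of
convergence of zeros of the solutions of differential equation $f''+Af=0$, Kexue
Tongbao 30 (1985), 1579--1585.

\bibitem{Zh} Y. Zhang, Bank--Laine functions with preassigned number of zeros,
arXiv:2311.13618.
\end{thebibliography}
\end{document}
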